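\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Truncated binomial polynomials]{Factors and Galois groups of truncated binomial polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncation $P_{n,k}(x)$ of $(1+x)^n$ at degree $k$ is conjectured to be irreducible for $k\le n-2$. For every large $k$ and all $n\ge 2k$, we prove that it has an irreducible factor of degree exceeding $k-k^{\ep}$, and that it is irreducible if $n\le \exp(k^{2-\ep})$. For $n\ge k^3$, the large factor has alternating or symmetric Galois group.
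\end{abstract}

\maketitle

\section{Introduction}

For integers $n>k\ge 1$, the \emph{truncated binomial polynomial} of degree $k$ is
\begin{align*}
P_{n,k}(x)=\sum_{j=0}^{k}\binom nj x^j.
\end{align*}
These polynomials occur in Scherbak's work on Schubert calculus. Filaseta, Kumchev and Pasechnik \cite{FKP} raised the conjecture that $P_{n,k}$ is irreducible over $\Q$ whenever $k\le n-2$. Up to a constant, $(1-z)^kP_{n,k}(\frac{z}{1-z})$ is the derivative of order $n-k-1$ of $1+z+\cdots+z^{n-1}$, so this is equivalent to an older conjecture of Lam \cite[Conjecture 2]{BFLT}. Dubickas and \v{S}iurys \cite{DS} confirmed it for $k\le 6$.

For larger $k$, the known results lie at the two ends of the range of $n$. It is proved in \cite{FKP} that $P_{n,k}$ is irreducible for $n\ge n_0(k)$, where $n_0(k)$ comes from bounds for the solutions of Thue equations. At the other end, Khanduja, Khassa and Laishram \cite{KKL} proved irreducibility for
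\begin{align}\label{kkl}
2k\le n<(k+1)^3.
\end{align}
Our first result holds for every large degree and puts no upper or lower bound on $n$ other than $n\ge 2k$.

\begin{thm}\label{T1}
Let $\ep>0$. If $k$ exceeds an effectively computable number depending only on $\ep$, then for every $n\ge 2k$ the polynomial $P_{n,k}$ has an irreducible factor of degree greater than $k-k^{\ep}$.
\end{thm}

Laishram and Yadav \cite{LY} replaced the exponent $3$ in \eqref{kkl} by $10$, and by $r+1$ when $r\ge 10$ and $k\ge \max(10^6, 2r^3)$. This allows $\log n$ to be of order $k^{1/3}\log k$. We raise the exponent $\frac13$ to $2-\ep$.

\begin{thm}\label{T2}
Let $\ep>0$. If $k$ exceeds an effectively computable number depending only on $\ep$, then $P_{n,k}$ is irreducible for $2k\le n\le \exp(k^{2-\ep})$.
\end{thm}

For fixed $k$ and sufficiently large $n$, the Galois group of $P_{n,k}$ is the symmetric group $S_k$. This is due to Filaseta and Moy \cite{FM} for $k\neq 6$ and to Klahn and Technau \cite{KT} for $k=6$. An explicit threshold for $n$ is given in \cite{LY} under the explicit $abc$-conjecture. We have the following unconditional result.

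\begin{thm}\label{T3}
Let $k$ exceed an effectively computable absolute constant and let $n\ge k^3$. Let $m$ be the degree of the largest irreducible factor of $P_{n,k}$. Then the Galois group of this factor is $A_m$ or $S_m$. If $m=k$, it is $S_k$.
\end{thm}

Thus, for large $k$, no $P_{n,k}$ with $n\ge k^3$ is solvable by radicals, and the Galois group is $S_k$ for $k^3\le n\le \exp(k^{2-\ep})$. These theorems fall short of the full conjecture. We do not treat small $k$ or $n<2k$, and for $n>\exp(k^{2-\ep})$ we do not exclude a factor of degree less than $k^{\ep}$.

In view of \eqref{kkl}, it is enough to prove all three theorems for $n\ge k^3$. The main new tool is part $(B)$ of the next lemma, which controls the primes $p\le k$. Part $(A)$ extends an argument given in \cite{FKP} for $j=0,1$.

\begin{lemma}\label{main}
Suppose that $P_{n,k}$ has a factor of degree $d$ with $1\le d\le \frac k2$. Let $0\le j<d$ and let $q$ be a divisor of $k-j$ having no prime factor $\le d$. Let $N$ be one of $n-j$, $n-k+j$, let $p$ be a prime dividing $N$ and put $e=\ord_p(N)$.

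\noindent
$(A)$ If $p>k$, then $q\mid e$.

\noindent
$(B)$ Let $p\le k$ and $e\ge \ord_p(n-i)$ for $0\le i\le k$. Let $R$ be the least positive residue of $k-j$ modulo $p$. Then there is an integer $f$ such that
\begin{align}\label{fbd}
0\le f\le e,\qquad q\mid e-f,\qquad f\log p\le \frac{3k\log k}{R}.
\end{align}
\end{lemma}

By this lemma, a factor of degree $d$ gives $d$ quotients $\frac{n-j}{n-k+j}$ which are very close to $1$ and are nearly perfect powers. An argument of Sylvester and Erd\H{o}s, see \cite{E55}, shares out the primes $p\le k$ among these quotients. We then find one quotient for which the exponent $q$ is much larger than the logarithmic height of the coefficient, apart from the powers of boundedly many primes. A linear form in logarithms now bounds $n$ from above. The use of the Sylvester--Erd\H{o}s argument together with linear forms in logarithms is classical for products of consecutive integers, see \cite{RS} and \cite{ST}.

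Lemma \ref{main} is proved in Section \ref{S2}, and Section \ref{S3} collects the known results that we need. In Section \ref{S4} we show that $q$ can be taken large for many $j$. Section \ref{S5} fixes the notation for the rest of the paper. In Sections \ref{S6} and \ref{S7} we bound $n$ from below and from above, and the theorems are deduced in Sections \ref{S8} and \ref{S9}.

A factor always has rational coefficients and need not be irreducible. The letters $p$ and $\ell$ denote primes. We write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$. For a positive rational $a/b$ in lowest terms we put $h(a/b)=\log\max(a,b)$. We fix $0<\ep\le \frac12$. From Section \ref{S3} on, $k$ is sufficiently large in terms of $\ep$. Implied constants are effective and, unless indicated otherwise, depend at most on $\ep$.

\section{Proof of Lemma \ref{main}}\label{S2}

By \cite[Section 2]{FKP}, we have
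\begin{align*}
P_{n,k}(u-1)=(-1)^k\frac{n(n-1)\cdots(n-k)}{k!}F(u),
\end{align*}
where
\begin{align*}
F(u)=F_n(u)=\sum_{i=0}^k(-1)^i\binom ki\frac{u^i}{n-i}.
\end{align*}
So we may work with $F$. Its Newton polygon with respect to $p$ is the lower convex hull of the points $(i,w_i)$, $0\le i\le k$, where
\begin{align*}
w_i=\ord_p\binom ki-\ord_p(n-i).
\end{align*}
An edge of slope $\mu$ and horizontal length $L$ corresponds to exactly $L$ roots of valuation $-\mu$ in $\overline{\Q}_p$. The vertices of the polygon of a factor $g$ are lattice points. Hence, as in the theorem of Dumas \cite{Dum},
\begin{align}\label{dumas}
t\mu\in \Z\quad\text{if $g$ has exactly $t$ roots of valuation $-\mu$.}
\end{align}

The polynomial $F_n$ is defined for every integer $n\notin[0,k]$, and $u^kF_n(1/u)=\pm F_{k-n}(u)$. The argument below does not use the sign of $n$. Replacing $n$ by $k-n$ if necessary, we may therefore suppose that $N=n-j$. Put
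\begin{align*}
f_0=\ord_p\binom kj+\ord_p(n-k),\qquad \mu=\frac{w_k-w_j}{k-j}=\frac{e-f_0}{k-j}.
\end{align*}
Suppose that no point $(i,w_i)$ lies below the line through $(j,w_j)$ and $(k,w_k)$, that is,
\begin{align}\label{above}
w_i\ge w_k-\mu(k-i)\quad\text{for } 0\le i\le k.
\end{align}
Then all but at most $j$ roots of $F$ have valuation $-\mu$. Since $j<d$, the number $t$ of such roots of the given factor satisfies $1\le t\le d$. By \eqref{dumas}, $k-j$ divides $t(e-f_0)$. As $q$ is coprime to $t$, we conclude that \eqref{above} implies $q\mid e-f_0$.

Let $p>k$. Then $w_j=-e$ and $w_i=0$ for $i\neq j$. Thus $f_0=0$ and \eqref{above} holds. This proves $(A)$.

Now let $p$ be as in $(B)$ and put $\lambda=\log k/\log p$. If $e<3\lambda k/R$, we take $f=e$. So assume that $e\ge 3\lambda k/R$. For $i\ne j$, the maximality of $e$ gives $\ord_p(n-i)\le \ord_p(i-j)\le \lambda$. Also $\ord_p\binom kj\le\lambda$. Hence $f_0\le 2\lambda$, and $w_i\ge-\lambda$ for $i\neq j$. Since $R\le k$, we get
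\begin{align*}
e-f_0\ge \frac{\lambda k}{R},\qquad \mu\ge \frac{\lambda}{R}.
\end{align*}
We check \eqref{above} for $i\neq j,k$, using $w_k\le 0$. If $k-R<i<k$, then $i\not\equiv j\pmod p$ by the definition of $R$. So $p\nmid n-i$ and $w_i\ge 0$. If $i\le k-R$, then $w_i\ge -\lambda\ge -\mu(k-i)$. Thus \eqref{above} holds and $f=f_0$ satisfies \eqref{fbd}.
\qed

\medskip

For primes $p>k$ we shall also need the following description, in which $j$ is not restricted by $d$.

\begin{lemma}\label{large}
Let $0<j<k$, let $p>k$ divide $n-j$ and put $e=\ord_p(n-j)$.
\begin{itemize}
\item[$(i)$] If $F$ has a factor of degree $d$, then there are integers $0\le a,b\le e$ with
\begin{align}\label{edab}
ed=aj+b(k-j),
\end{align}
and such that $a=b$ only if $k\mid jd$.
\item[$(ii)$] The Galois group of $F$ contains a permutation consisting of $\gcd(e,j)$ cycles of length $j/\gcd(e,j)$ and $\gcd(e,k-j)$ cycles of length $(k-j)/\gcd(e,k-j)$.
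\end{itemize}
\end{lemma}

\begin{proof}
The vertices of the polygon are $(0,0)$, $(j,-e)$ and $(k,0)$. So $j$ roots have valuation $e/j$ and $k-j$ roots have valuation $-e/(k-j)$. Let the factor have $t_1$ roots of the first kind and $t_2$ of the second. By \eqref{dumas}, $a=et_1/j$ and $b=et_2/(k-j)$ are integers, and they satisfy \eqref{edab}. If $a=b$, then $jd/k=t_1$ is an integer. This proves $(i)$.

Let $K$ be the maximal unramified extension of $\Q_p$, let $l=j/\gcd(e,j)$ and let $L=K(p^{1/l})$. Choose $\varpi\in L$ of valuation $e/j$. Then $F(\varpi y)$ has integral coefficients, and its reduction is $c_0+c_1y^j$ with $c_0c_1\neq 0$. The reduction is separable because $p>k$. By Hensel's lemma, the $j$ roots of the first kind lie in $L$. Each of them generates $L$ over $K$, since its valuation has denominator $l$. In the same way each root of the second kind generates $K(p^{1/l'})$, where $l'=(k-j)/\gcd(e,k-j)$. The splitting field of $F$ over $K$ is therefore tamely ramified, hence cyclic, and a generator of its Galois group has the cycles stated in $(ii)$.
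\end{proof}

\section{Preliminaries for Theorems \ref{T1}--\ref{T3}}\label{S3}

We use the prime number theorem and the estimates of Mertens without reference. We also need three further analytic results.

\begin{lemma}\label{analytic}
The following estimates hold.
\begin{itemize}
\item[$(i)$] If $x$ is large and $x^{2/3}\le y\le x/2$, then $\pi(x)-\pi(x-y)\gg y/\log x$.
\item[$(ii)$] For every $A\ge 2$ there is $\delta=\delta(A)>0$ such that
\begin{align*}
\sum_{X<x\le 2X}\ee(T/x)\ll_A X^{1-\delta}\quad\text{for } X\ge 1,\ X^{11/10}\le |T|\le X^A.
\end{align*}
\item[$(iii)$] For real $t_1,\dots,t_M$ and an integer $H\ge 1$,
\begin{align*}
\Big|\sum_{i\le M}\psi(t_i)\Big|\ll \frac MH+\sum_{\nu\le H}\frac1\nu\Big|\sum_{i\le M}\ee(\nu t_i)\Big|.
\end{align*}
\end{itemize}
\end{lemma}

Part $(i)$ is contained in the theorem of Ingham \cite{Ing}. Part $(ii)$ follows from van der Corput's estimate \cite[Theorem 2.9]{GK} with a derivative of order exceeding $A$. Part $(iii)$ combines the inequalities of Koksma and Erd\H{o}s--Tur\'an, see \cite[Chapter 2]{KN}.

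\begin{coro}\label{bilinear}
There is $\sigma=\sigma(\ep)>0$ with the following property. Let $\frac k2\le Z\le k$, $X,Y\ge k^{\ep/2}$ and $XY\le k^{4/5}$. Then, for any sets of integers $\mathcal X\subseteq(X,2X]$ and $\mathcal Y\subseteq(Y,2Y]$,
\begin{align*}
\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\psi\Big(\frac{Z}{xy}\Big)\ll XYk^{-\sigma}.
\end{align*}
\end{coro}

\begin{proof}
For $1\le \nu\le k$, let $W_\nu=\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\ee(\nu Z/xy)$. By Cauchy's inequality,
\begin{align*}
|W_\nu|^2\ll X\sum_{y,y'\in\mathcal Y}\Big|\sum_{X<x\le 2X}\ee\Big(\frac{T}{x}\Big)\Big|,\qquad T=\frac{\nu Z(y'-y)}{yy'}.
\end{align*}
There are $O(Y+Y^2k^{-1/10})$ pairs with $|y-y'|<Yk^{-1/10}$, and for these we bound the inner sum trivially. For the other pairs,
\begin{align*}
X^{4/\ep}\ge k^2\ge |T|\ge \frac{k^{9/10}}{8Y}\ge \frac{Xk^{1/10}}{8}\ge X^{11/10}.
\end{align*}
Hence Lemma \ref{analytic} $(ii)$ gives
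\begin{align*}
|W_\nu|^2\ll X^2Y^2\big(Y^{-1}+k^{-1/10}+X^{-\delta}\big)\ll X^2Y^2k^{-4\sigma}
\end{align*}
for some $0<\sigma<1$ depending only on $\ep$. Now apply Lemma \ref{analytic} $(iii)$ with $H=k$.
\end{proof}

The next lemma is a special case of Matveev's theorem \cite{Mat} on linear forms in logarithms.

\begin{lemma}\label{matveev}
Let $\alpha_1,\dots,\alpha_r$ be positive rationals and let $b_1,\dots,b_r$ be integers with $|b_i|\le B$, where $B\ge 2$. If $\Lambda=\alpha_1^{b_1}\cdots\alpha_r^{b_r}-1\neq0$, then
\begin{align*}
\log|\Lambda|\ge -C(r)(\log B)\prod_{i=1}^r\big(1+h(\alpha_i)\big),
\end{align*}
where $C(r)$ is effectively computable in terms of $r$.
\end{lemma}

For Theorem \ref{T3} we need two facts on permutation groups.

\begin{lemma}\label{groups}
A primitive permutation group of degree $m$ contains $A_m$ in each of the following cases.
\begin{itemize}
\item[$(i)$] It contains a cycle of prime length $\ell\le m-3$.
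\item[$(ii)$] Its order is at least $50m^{\sqrt m}$.
\end{itemize}
\end{lemma}

Here $(i)$ is Jordan's theorem \cite[Theorem 13.9]{Wie} and $(ii)$ is due to Mar\'oti \cite[Corollary 1.1]{Mar}.

\section{Integers near $k$ with a large divisor free of small primes}\label{S4}

Let $d$ be an integer with $k^{\ep}\le d\le \frac k2$. For a positive integer $m$, let $Q(m)$ be the largest divisor of $m$ having no prime factor $\le d$. For $m$ near $k$, the logarithm of $Q(m)$ is about $\log(k/d)$ on average. We need to gain a power of $k$ on this. The proof uses Chebyshev's method together with exponential sums, as in Ramachandra \cite{Ram}.

\begin{lemma}\label{rough}
There is $c=c(\ep)>0$ such that the set
\begin{align*}
\cJ=\Big\{0\le j<d:\ Q(k-j)\ge \frac{k^{1+c}}{d}\Big\}
\end{align*}
satisfies $|\cJ|\gg d\log(k/d)/\log d$.
\end{lemma}

\begin{proof}
We count the integers $m=k-j$ in $(k-d,k]$.

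\noindent
{\bf Case I:} $d\ge k^{3/4}$. Let $l$ be an integer with $1\le l\le k/(2d)$ and put $x=k/l\ge 2d$. Then $d/k\ge d^{-1/3}\ge x^{-1/3}$, so that $x^{2/3}\le d/l\le x/2$. By Lemma \ref{analytic} $(i)$, the interval $(x-d/l,x]$ contains $\gg d/(l\log k)$ primes $p$. Each of them exceeds $x/2\ge d$. Thus $m=lp$ lies in $(k-d,k]$ and $Q(m)>d\ge k^{3/2}/d$. Different pairs $(l,p)$ give different $m$, since $p>\sqrt k$. Summing over $l$, we obtain $\gg d\log(k/d)/\log k$ integers $m$. This suffices because $\log k\le \frac43\log d$.

\noindent
{\bf Case II:} $d<k^{3/4}$. As $\log(k/d)/\log d\le 1/\ep$, it is enough to find $\gg d$ integers. Let $\eta=\min(\sigma/4,1/50)$, with $\sigma$ as in Corollary \ref{bilinear}. Let $p_1,p_2$ run over the primes with
\begin{align*}
d^{1/2}<p_1\le d^{1/2+\eta}<p_2\le d^{1/2+2\eta}.
\end{align*}
Then $d^{1+\eta}<p_1p_2\le d^{1+3\eta}\le k^{4/5}$. The number of triples $(m,p_1,p_2)$ with $k-d<m\le k$ and $p_1p_2\mid m$ equals
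\begin{align*}
\sum_{p_1,p_2}\Big(\frac{d}{p_1p_2}-\psi\Big(\frac{k}{p_1p_2}\Big)+\psi\Big(\frac{k-d}{p_1p_2}\Big)\Big).
\end{align*}
The first term contributes $\gg d$. On splitting the ranges dyadically and applying Corollary \ref{bilinear}, the other two contribute $\ll d^{1+3\eta}k^{-\sigma}\log^2k=o(d)$. An integer $m\le k$ has at most $2/\ep$ prime factors exceeding $d^{1/2}$, so it occurs in $O(1)$ triples. Put $D(m)=\gcd(m,\operatorname{lcm}(1,\dots,d))$. We have shown that there is $\gamma=\gamma(\ep)\in(0,1)$ such that $D(m)\ge d^{1+\eta}$ for at least $\gamma d$ integers $m\in(k-d,k]$.

On the other hand,
\begin{align*}
\sum_{k-d<m\le k}\log D(m)\le \sum_{p^t\le d}\Big(\frac{d}{p^t}+1\Big)\log p=d\log d+O(d).
\end{align*}
Put $\kappa=\eta\gamma/3$ and let $M$ be the number of $m\in (k-d,k]$ with $D(m)<d^{1-\kappa}$. Then
\begin{align*}
d+O\Big(\frac d{\log d}\Big)\ge (1-\kappa)(d-M)+\eta\gamma d\ge d-M+2\kappa d,
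\end{align*}
whence $M\ge 2\kappa d-O(d/\log d)$. For each $p\le d$, at most one $m\in(k-d,k]$ is divisible by a power of $p$ exceeding $d$. After discarding these at most $\pi(d)$ integers, we have $m=D(m)Q(m)$. Therefore at least $\kappa d$ integers $m\in(k-d,k]$ satisfy
\begin{align*}
Q(m)\ge \frac{k}{2d^{1-\kappa}}\ge \frac{k^{1+\ep\kappa/2}}{d}.
\end{align*}
The lemma follows with $c=\ep\kappa/2$.
\end{proof}

\section{Prelude to the proofs of the theorems}\label{S5}

From now on let $n\ge k^3$. For every prime $p$ dividing $n(n-1)\cdots(n-k)$, fix an index $i_p\in[0,k]$ at which $\ord_p(n-i)$ is largest, and put $e_p=\ord_p(n-i_p)$. Define positive integers $s_j$ by
\begin{align}\label{sj}
n-j=s_j\prod_{p:\ i_p=j}p^{e_p}\qquad(0\le j\le k).
\end{align}
A prime power $p^t$ dividing $s_j$ divides the non-zero integer $j-i_p$, so it is at most $k$. Consequently, for any set $I$ of consecutive integers in $[0,k]$,
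\begin{align}\label{erdos}
\sum_{j\in I}\log s_j\le \sum_{p^t\le k}\Big(\frac{|I|}{p^t}+1\Big)\log p=|I|\log k+O(k).
\end{align}

Let $\cN$ be the set of $j$ with $0<j<k$ such that $n-j$ has a prime factor exceeding $k$. If $0<j<k$, $j\notin\cN$ and $j$ is none of the indices $i_p$ with $p\le k$, then $s_j=n-j\ge k^3/2$. By \eqref{erdos}, there are at most $(\frac13+o(1))k$ such $j$. Hence
\begin{align}\label{Nbd}
|\cN|\ge 0.66k.
\end{align}

For $0\le j<\frac k2$, we say that a prime $p\le k$ is \emph{attached} to $j$ if $i_p\in\{j,k-j\}$. A prime is attached to at most one $j$. We also put
\begin{align*}
\rho_j=\frac{n-j}{n-k+j}.
\end{align*}
For an integer $v$ with $1\le v\le \frac k2$, we have
\begin{align*}
0<\rho_j^{\,v}-1\le \exp\Big(\frac{vk}{n-k}\Big)-1\le \frac{2k^2}{n}\le n^{-1/4}.
\end{align*}
Therefore Lemma \ref{matveev} gives the following.

\begin{coro}\label{form}
Let $0\le j<\frac k2$ and $1\le v\le\frac k2$. Suppose that $\rho_j^{\,v}=\alpha_1^{b_1}\cdots\alpha_r^{b_r}$ with positive rationals $\alpha_i$ and integers $|b_i|\le k$. Then
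\begin{align*}
\log n\ll_r(\log k)\prod_{i=1}^r\big(1+h(\alpha_i)\big).
\end{align*}
\end{coro}

\section{Lower bounds for $n$ when $F$ has a factor of degree $d$}\label{S6}

The first bound is of the same strength as the result of \cite{LY} quoted in the Introduction. We include a short proof.

\begin{lemma}\label{low1}
If $F$ is reducible, then $\log n\ge k^{1/3}$.
\end{lemma}

\begin{proof}
Let $F$ have a factor of degree $d$ with $1\le d\le\frac k2$, and put $E=\log n/\log k$. For each $j\in\cN$, choose a prime $p>k$ dividing $n-j$ and apply Lemma \ref{large} $(i)$. Here $e\le E$. If $a=b$, then $k\mid jd$, which holds for fewer than $\gcd(k,d)\le \frac k2$ values of $j$. If $a\neq b$, then $j$ is determined by $(e,a,b)$ through \eqref{edab}. By \eqref{Nbd}, we get $(E+1)^3\ge 0.16k$, and the assertion follows.
\end{proof}

\begin{lemma}\label{low2}
If $F$ has a factor of degree $d$ with $1\le d\le\frac k2$, then
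\begin{align*}
\log n\gg \Big(\frac{k}{d\log k}\Big)^2.
\end{align*}
\end{lemma}

\begin{proof}
There are at least $k/13$ integers $j\in[\frac k4,\frac k3]$ to which no prime is attached. By \eqref{erdos}, one of them satisfies $\log(s_js_{k-j})\ll\log k$. For this $j$, all prime factors of $(n-j)/s_j$ and of $(n-k+j)/s_{k-j}$ exceed $k$. Applying \eqref{edab} to each of these primes, we obtain positive integers $A,B,A',B'$ with
\begin{align*}
(n-j)^d=s_j^{\,d}A^jB^{k-j},\qquad (n-k+j)^d=s_{k-j}^{\,d}A'^{\,j}B'^{\,k-j}.
\end{align*}
All four are at most $n^{4d/k}$, and
\begin{align*}
\rho_j^{\,d}=\Big(\frac{s_j}{s_{k-j}}\Big)^d\Big(\frac{A}{A'}\Big)^j\Big(\frac{B}{B'}\Big)^{k-j}.
\end{align*}
Corollary \ref{form} gives
\begin{align*}
\log n\ll (\log k)^2\Big(1+\frac{d\log n}{k}\Big)^2.
\end{align*}
If $d\log n\le k$, this contradicts Lemma \ref{low1}. Hence $\log n\ll (d\log n\log k/k)^2$, which is the stated bound.
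\end{proof}

\section{An upper bound for $n$ when $d\ge k^{\ep}$}\label{S7}

\begin{lemma}\label{up}
There is $C=C(\ep)$ such that, if $F$ has a factor of degree $d$ with $k^{\ep}\le d\le\frac k2$, then
\begin{align*}
\log n\le \frac kd(\log k)^C.
\end{align*}
\end{lemma}

\begin{proof}
For $0\le j<d$, put $q_j=Q(k-j)$ in the notation of Section \ref{S4}. Let $p$ be a prime attached to such a $j$. Let $R_p$ be the least positive residue of $k-j$ modulo $p$ and put $\nu_p=j+R_p$. Then
\begin{align*}
1\le \nu_p\le k,\qquad p\mid k-\nu_p.
\end{align*}
We call $p$ \emph{exceptional} if $R_p\le d$.

An exceptional prime divides $(k-1)(k-2)\cdots(k-2d+1)$. If it exceeds $2d$, it therefore divides $\binom{k-1}{2d-1}$, which is at most $(3k/2d)^{2d}$. So the total number of exceptional primes is at most
\begin{align}\label{exc}
\pi(2d)+\frac{2d\log(3k/2d)}{\log 2d}\ll\frac{d\log(k/d)}{\log d}\ll|\cJ|,
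\end{align}
where $\cJ$ is the set in Lemma \ref{rough}.

Now let $p$ be attached to $j<d$ and not exceptional. Then $\nu_p<2R_p$. By Lemma \ref{main} $(B)$, there is an integer $f_p$ with
\begin{align*}
0\le f_p\le e_p,\qquad q_j\mid e_p-f_p,\qquad f_p\log p\le\frac{6k\log k}{\nu_p}.
\end{align*}
For $\nu<k$, the primes with $\nu_p=\nu$ divide $k-\nu$, so there are $O(\log k)$ of them. For $\nu=k$ there are at most $k$. Put $V_j=s_js_{k-j}\prod p^{f_p}$, the product being over the non-exceptional primes attached to $j$. Using \eqref{erdos}, we obtain
\begin{align}\label{Vsum}
\sum_{0\le j<d}\log V_j\ll k\log k+k(\log k)^2\sum_{\nu<k}\frac1\nu\ll k(\log k)^3.
\end{align}

A non-negative function on $\cJ$ exceeds three times its mean on less than a third of $\cJ$. Also $|\cJ|\gg d/\log k$. Hence \eqref{exc} and \eqref{Vsum} show that there is $j\in\cJ$ such that
\begin{align*}
\log V_j\ll \frac kd(\log k)^4
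\end{align*}
and such that the exceptional primes attached to $j$ are $p_1,\dots,p_t$ with $t\ll 1$.

Write $q=q_j$. By Lemma \ref{main} $(A)$, every prime $p>k$ divides $n-j$ and $n-k+j$ to exponents divisible by $q$. We reduce the exponents of $p_1,\dots,p_t$ modulo $q$. Then \eqref{sj} gives
\begin{align*}
\rho_j=\alpha\,\beta^{\,q}\,p_1^{b_1}\cdots p_t^{b_t},\qquad h(\alpha)\le\log V_j,\quad h(\beta)\le\frac{\log n}{q},\quad |b_i|<q\le k,
\end{align*}
with positive rationals $\alpha$ and $\beta$. Since $q\ge k^{1+c}/d$, Corollary \ref{form} yields
\begin{align*}
\log n\ll (\log k)^{t+5}\,\frac kd\Big(1+\frac{\log n}{q}\Big)\le \frac kd(\log k)^{t+5}+\frac{(\log k)^{t+5}}{k^{c}}\log n.
\end{align*}
For large $k$ the last term can be absorbed into the left hand side, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S8}

Suppose that $F$ has a factor of degree $d$ with $k^{\ep}\le d\le \frac k2$. If $d\ge k^{3/4}$, then Lemma \ref{up} contradicts Lemma \ref{low1}. If $d<k^{3/4}$, then Lemmas \ref{low2} and \ref{up} give $k^{1/4}<k/d\ll(\log k)^{C+2}$, which is also impossible. Thus no factor has its degree in $[k^{\ep},\frac k2]$.

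If every irreducible factor had degree less than $k^{\ep}$, then some product of them would have degree in $[k^{\ep},2k^{\ep})$. This has just been excluded. Hence there is an irreducible factor of degree greater than $\frac k2$. Its cofactor has degree less than $\frac k2$, and therefore less than $k^{\ep}$. This proves Theorem \ref{T1}.

Suppose now that $F$ is reducible. By Theorem \ref{T1} with $\ep/3$ in place of $\ep$, it has a factor of degree $d$ with $1\le d<k^{\ep/3}$. Lemma \ref{low2} gives $\log n\gg k^{2-2\ep/3}(\log k)^{-2}$, so that $\log n>k^{2-\ep}$ for large $k$. This proves Theorem \ref{T2}.
\qed

\section{Proof of Theorem \ref{T3}}\label{S9}

Let $G$ be the Galois group of $F$. By Theorem \ref{T1}, it has an orbit $\Omega$ of size $m>k-\sqrt k$. We first show that the group induced on $\Omega$ contains $A_m$. The use of Newton polygons with Jordan's theorem in Case I follows Coleman \cite{Col} and Hajir \cite{Haj}, see also \cite{FM}.

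\noindent
{\bf Case I:} $\log n\ge k^{1/4}$. There are at least $0.39k/\log k$ primes $\ell$ with $0.5k<\ell\le 0.9k$. For at most $\pi(k)/4\le 0.26k/\log k$ of them, four or more primes are attached to $k-\ell$. By \eqref{erdos}, we can therefore choose $\ell$ such that, with $j=k-\ell$, we have $\log(s_js_{k-j})\ll(\log k)^2$ and the primes attached to $j$ are $p_1,\dots,p_t$ with $t\le3$.

Suppose that every prime $p>k$ divides $n-j$ and $n-\ell$ to exponents divisible by $\ell$. Then
\begin{align*}
\rho_j=\frac{s_j}{s_{k-j}}\,\beta^{\,\ell}\,p_1^{b_1}\cdots p_t^{b_t},\qquad h(\beta)\le\frac{\log n}{\ell},\quad |b_i|<\ell.
\end{align*}
Corollary \ref{form} gives $\log n\ll(\log k)^6(1+(\log n)/k)$. Hence $\log n\ll(\log k)^6$, a contradiction.

So some prime $p>k$ divides $n-j$ or $n-\ell$ to an exponent coprime to $\ell$. By Lemma \ref{large} $(ii)$, $G$ has an element with one cycle of length $\ell$ and all other cycles shorter. A power of it is an $\ell$-cycle. Its support lies in $\Omega$, because $\ell>\frac k2$. A transitive group of degree less than $2\ell$ containing an $\ell$-cycle is primitive. As $\ell\le m-3$, Lemma \ref{groups} $(i)$ applies.

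\noindent
{\bf Case II:} $\log n<k^{1/4}$. Then $m=k$ by Lemma \ref{low1}. For each $j\in\cN$, choose a prime $p>k$ dividing $n-j$. Its exponent $e$ is less than $k^{1/4}$. Let $\tau_j\in G$ be the element given by Lemma \ref{large} $(ii)$, and let $U_j$ be the set of the $j$ roots in its cycles of the first kind.

Suppose that $G$ preserves a system of $r$ blocks with $1<r<k$. If $U_j$ is a union of blocks, then $k/r$ divides $j$. Otherwise some block meets both $U_j$ and its complement. Let it have $z$ distinct images under the powers of $\tau_j$, and let $W$ be their union. Then $W$ is a union of cycles of $\tau_j$, of both kinds, and each of these cycles has length divisible by $z$. Hence $z$ divides $j$ and $k-j$, and so $z\mid k$. The numbers
\begin{align*}
a=\frac{e|W\cap U_j|}{j},\qquad b=\frac{e|W\setminus U_j|}{k-j}
\end{align*}
are integers in $[1,e]$, and $aj+b(k-j)=e|W|=ezk/r$. If $a\neq b$, then $j$ is determined by $(z,e,a,b)$. This accounts for at most $k^{3/4+o(1)}$ values of $j$. If $a=b$, then $|W\cap U_j|=zj/r$. This number is divisible by $z$, so $r\mid j$. Altogether
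\begin{align*}
|\cN|\le r+\frac kr+o(k)\le\frac k2+o(k),
\end{align*}
contrary to \eqref{Nbd}. Thus $G$ is primitive.

The number of positive integers $j<k$ having a prime factor $\ell>k^{0.55}$ is $(\log\frac{1}{0.55}+o(1))k$, which exceeds $0.59k$. By \eqref{Nbd}, at least $\frac k4$ of them lie in $\cN$. For such a $j$, the prime $\ell$ divides the order of $\tau_j$, since $\ell>e$. Each $\ell$ arises from at most $k^{0.45}$ values of $j$. Hence $|G|$ has at least $k^{0.55}/4$ distinct prime factors, so $|G|\ge 50k^{\sqrt k}$ and Lemma \ref{groups} $(ii)$ applies.

\medskip

It remains to show that the discriminant of $P=P_{n,k}$ is not a square. We have
\begin{align*}
nP(x)-(1+x)P'(x)=n\binom{n-1}{k}x^k.
\end{align*}
Thus $P'(\theta)=-n\binom{n-1}k\theta^k/(1+\theta)$ at every root $\theta$. Since $\prod\theta=(-1)^k/\binom nk$ and $\prod(1+\theta)=\binom{n-1}k/\binom nk$, the discriminant equals
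\begin{align*}
(-1)^{k(k-1)/2}\,n^{k-1}(n-k)\binom{n-1}{k}^{k-2}.
\end{align*}
Suppose that it is a square. If $k$ is even, then $n(n-k)$ is a square. This is impossible, because $(2n-k-1)^2<4n(n-k)<(2n-k)^2$ for $n\ge k^3$.

Let $k$ be odd. Then $(n-1)\cdots(n-k+1)/k!$ is the square of a rational number, and we argue as in Erd\H{o}s \cite{E39}. For $0<j<k$, write $n-j=a_jx_j^2$ with $a_j$ squarefree and $x_j>0$. All prime factors of $a_j$ are at most $k$. The $a_j$ are distinct, since $a_i=a_j$ with $i\neq j$ would give $k>|i-j|\ge a_jx_j\ge\sqrt{n-k}>k$. The squarefree integers have density $6/\pi^2$, and $\log(\pi^2/6)>0.497$. Hence
\begin{align*}
\sum_{0<j<k}\log a_j\ge\log k!+0.49k.
\end{align*}
On the other hand, $\ord_p(\prod a_j)\le\lfloor k/p\rfloor+1\le\ord_p(k!)+1$ for $p\le k$. For $p=2$ and $p=3$ we use the first of these bounds, together with $\ord_2(k!)=k+O(\log k)$ and $\ord_3(k!)=\frac k2+O(\log k)$. We obtain
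\begin{align*}
\sum_{0<j<k}\log a_j\le\log k!+\Big(1-\frac{\log2}{2}-\frac{\log 3}{6}+o(1)\Big)k\le\log k!+0.48k.
\end{align*}
This is a contradiction. Hence $G=S_k$ when $m=k$.
\qed

\end{document}
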